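\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,esint,stmaryrd}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bS}{\mathbb S}
\newcommand{\bX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
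\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathscr C}
\newcommand{\sB}{\mathsf B}
\newcommand{\sz}{\mathsf z}
\newcommand{\sy}{\mathsf y}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\dpt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Two-phase flow with arbitrary viscosity contrast]{Global Discontinuous Solutions for Two Compressible Fluids with Arbitrary Viscosity Contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two immiscible compressible fluids in $\R^3$, each with its own pressure law and density-dependent viscosities, separated by a $\cC^{1+\alpha}$ surface, $0<\alpha<1$. For data of small energy we prove that there is a unique global solution and that the interface remains $\cC^{1+\alpha}$, uniformly in time. The jump of the viscosities is arbitrary, the laws of the two phases are unrelated, and no low-frequency condition is imposed beyond finite energy. The initial momentum need only belong to the Besov space $B^{\alpha-1}_{\infty,\infty}$, and we show that this regularity is optimal. In particular, $H^1$ velocities preserve the regularity of the interface when $\alpha\leqslant 1/2$ and can destroy it instantly when $\alpha>1/2$.
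\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study a pair of viscous compressible fluids which fill $\R^3$ and move with a common velocity:
\begin{equation}\label{sys}
\begin{cases}
\dpt c+u\cdot\nabla c=0,\\
\dpt\rho+\dvg(\rho u)=0,\\
\dpt(\rho u)+\dvg(\rho u\otimes u)+\nabla P(\rho,c)=\dvg\big(2\mu(\rho,c)\mathbb D u\big)+\nabla\big(\lambda(\rho,c)\dvg u\big),\\
(c,\rho,\rho u)_{|t=0}=(c_0,\rho_0,\rho_0u_0).
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ the velocity and $\mathbb Du$ the symmetric part of its gradient. The volume fraction $c$ equals $0$ in a bounded region $D(t)$ and $1$ outside. The density, the pressure $P$ and the viscosities $\mu,\lambda$ may all jump across $\partial D(t)$.

Zodji \cite{Z1} proved that \eqref{sys} has global solutions which preserve the $\cC^{1+\alpha}$ regularity of $\partial D(t)$. His theorem requires that the two shear viscosities be close to each other, that the data be small in $L^{p_0}$ for some $p_0<6/5$, and that $u_0$ be small in $H^1$ and, when $\alpha\geqslant1/2$, satisfy a compatibility condition. We remove the first two requirements and replace the third by an optimal one.

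\subsection{Main results}\label{sec:main}\

\noindent\textbf{Assumptions on the pressure and viscosity laws.}
For $c\in\{0,1\}$, the functions $P(\cdot,c)$, $\mu(\cdot,c)$, $\lambda(\cdot,c)$ belong to $W^{2,\infty}_{\rm loc}(0,\infty)$ and satisfy
\begin{equation}\label{laws}
\mu>0,\qquad 2\mu+3\lambda\geqslant0,\qquad \partial_\rho P>0 .
\end{equation}
We fix an equilibrium pressure $\widetilde P$ and densities $\widetilde\rho(0),\widetilde\rho(1)>0$ with $P(\widetilde\rho(c),c)=\widetilde P$. Nothing else relates the two phases.

\smallskip
\noindent\textbf{Assumptions on the initial data.}
Let $\alpha\in(0,1)$, let $D_0$ be a bounded open set of class $\cC^{1+\alpha}$, not necessarily connected, and put $c_0=\mathbf 1_{D_0^c}$ and $\Sigma=\partial D_0$. We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for Lebesgue norms. The space $\cC^\alpha_\pw$ of piecewise H\"older functions has the norm
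\[
\|g\|_\alpha=\|g\|_\infty+\sup\Big\{\frac{|g(y)-g(y')|}{|y-y'|^\alpha}:\ y\neq y'\text{ on the same side of }\Sigma\Big\}.
\]
The Besov space $\cC^{\alpha-1}=B^{\alpha-1}_{\infty,\infty}(\R^3)$ consists of the distributions $m=\dvg H+h$ with $H\in\cC^\alpha(\R^3)$ and $h\in L^\infty$, and is normed by the infimum of $\|H\|_{\cC^\alpha}+\|h\|_\infty$. An equivalent norm is
\begin{equation}\label{heat}
\sup_{0<r\leqslant r_0}r^{1-\alpha}\|e^{r^2\Delta}m\|_\infty,\qquad r_0>0\text{ fixed}.
\end{equation}
Thus $\cC^{\alpha-1}$ contains $L^p$ for $p\geqslant 3/(1-\alpha)$, and all functions bounded by $C|y|^{\alpha-1}$. Given $M\geqslant1$, we assume
\begin{equation}\label{data}
\rho_0\geqslant 1/M,\qquad \|\rho_0\|_\alpha+\|\rho_0u_0\|_{\cC^{\alpha-1}}\leqslant M .
\end{equation}

\begin{definition}
A distributional solution of \eqref{sys} on $[0,T]$ is \emph{admissible} if $c\in\{0,1\}$, if $\rho$ and $1/\rho$ are bounded, and if
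\[
u,\ P(\rho,c)-\widetilde P\in L^\infty(0,T;L^2),\qquad \nabla u\in L^2(0,T;L^2)\cap L^1(0,T;L^\infty).
\]
We denote by $X(t,y)$ the flow of $u$, and $D(t)=X(t,D_0)$.
\end{definition}

\begin{theorem}\label{th1}
There are $\eps,C>0$, depending only on $\alpha$, $M$, $D_0$, $\widetilde P$ and the laws, with the following property. If \eqref{data} holds and
\begin{equation}\label{small}
\|P(\rho_0,c_0)-\widetilde P\|_2+\|u_0\|_2\leqslant\eps,
\end{equation}
then \eqref{sys} has a global solution which is admissible on every $[0,T]$, and it is the only admissible solution. Moreover:
\begin{enumerate}
\item For all $t\geqslant0$,
\[
\|\nabla X(t)-I\|_\infty\leqslant 1/2,\qquad \|\nabla X(t)\|_\alpha+\|(\rho\circ X)(t)\|_\alpha\leqslant C .
\]
Hence $D(t)$ is of class $\cC^{1+\alpha}$ and $\rho(t)$ is $\alpha$-H\"older on both sides of $\partial D(t)$, uniformly in $t$.
\item For $0<t\leqslant1$ we have $\|\nabla u(t)\|_\infty\leqslant Ct^{\alpha/2-1}$ and $\|(\nabla u\circ X)(t)\|_\alpha\leqslant C/t$. For $t\geqslant1$,
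\[
\|(\nabla u\circ X)(t)\|_\alpha+\big\|\llbracket P(\rho,c)\rrbracket\big\|_{L^\infty(\partial D(t))}\leqslant Ct^{-5/4},\qquad \|(u,P(\rho,c)-\widetilde P)(t)\|_\infty\leqslant Ct^{-3/4},
\]
where $\llbracket\cdot\rrbracket$ is the jump across $\partial D(t)$. In particular $\nabla u\in L^1(0,\infty;L^\infty)$.
\item As $t\to\infty$, $\nabla X(t)$ converges in $\cC^\alpha_\pw$ at the rate $t^{-1/4}$.
\item If $\rho_0u_0\in\cC^{\alpha'-1}$ for some $\alpha'\in(\alpha,1)$, then $\int_0^\infty\|(\nabla u\circ X)(t)\|_\alpha\,dt<\infty$.
\end{enumerate}
\end{theorem}

The hypothesis on the momentum cannot be weakened.

\begin{theorem}\label{th2}
Let the laws satisfy \eqref{laws}.
\begin{enumerate}
\item If an admissible solution satisfies $\|\nabla u(t)\|_\infty\leqslant Ct^{\alpha/2-1}$ near $t=0$, then $\rho_0u_0\in\cC^{\alpha-1}$.
\item Let $\beta\in(0,1)$. There are a smooth bounded domain $D_0$ and a compactly supported field $a$, with $|a(y)|\leqslant C|y|^{\beta-1}$, and with $a\in H^1(\R^3)$ if $\beta>1/2$, such that the following holds. For every small $s>0$, the global solution with data $\rho_0=\widetilde\rho(c_0)$, $u_0=sa$ has, at all small positive times, an interface which is not of class $\cC^{1+\alpha}$ for any $\alpha>\beta$.
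\end{enumerate}
\end{theorem}

Consequently, small velocities in $L^2\cap L^p$ always preserve the $\cC^{1+\alpha}$ regularity of the interface if and only if $p\geqslant3/(1-\alpha)$. Small velocities in $H^1$ always do so if and only if $\alpha\leqslant1/2$.

\begin{remark}
We compare Theorem \ref{th1} with \cite[Theorem 1.2]{Z1}.
\begin{itemize}
\item There, either $\mu(\rho_0,c_0)$ is uniformly close to a constant, or its jump is small and the laws satisfy an algebraic relation. Here the contrast is arbitrary.
\item The condition $P(\rho_0,c_0)-\widetilde P,\ \rho_0u_0\in L^{p_0}$, $p_0<6/5$, is dropped.
\item No derivative of $u_0$ is needed. The data of \cite{Z1} satisfy $u_0\in L^p$ for some $p>3/(1-\alpha)$, by the Sobolev embedding and, when $\alpha\geqslant 1/2$, by \cite[Remark 1.3]{Z1}. They are therefore covered, with conclusion (4).
\item The sign condition $\lambda\geqslant0$ is relaxed to $2\mu+3\lambda\geqslant0$. It was suggested in \cite{Z1} that the sign of $\lambda$ is inessential.
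\end{itemize}
The paper \cite{Z1} also gives bounds on material derivatives of $u$ for $H^1$ data, and exponential decay of the jumps for special laws. We do not reprove these. As in \cite[Section 4.2]{Z1}, our threshold $\eps$ depends on the H\"older bound of the data. It therefore forces $\rho_0$ to be uniformly close to $\widetilde\rho(c_0)$, and we do not treat large oscillations within one phase. Locally in time no smallness is needed at all: see Proposition \ref{local}.
\end{remark}

\begin{remark}
In \cite{Z1}, $\nabla u$ is expressed through Riesz transforms and commutators with $\mu$, which can be absorbed only when the jump of $\mu$ is small. We perturb instead around the two-phase equilibrium itself, and this calls for two arguments.
\begin{itemize}
\item The damping of the pressure no longer comes from the effective flux. We obtain it from a nonlocal operator which is positive on $L^2$. A transmission estimate, valid up to the incompressible limit, shows that its spectrum on $L^2\cap\cC^\alpha_\pw$ stays in the right half-plane.
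\item Integrable decay must be extracted from $L^2$ data, although the inner fluid is a perturbation of size one. We let a solution of the constant-coefficient system relax towards the true solution at a small rate $\theta$. This auxiliary solution decays by Fourier analysis, the remainder decays by an energy estimate, and the coupling between the two has size $\theta^{1/2}$.
\end{itemize}
\end{remark}

\subsection{Review of known results}
For a single fluid with constant viscosities, Hoff constructed global solutions of small energy with discontinuous density \cite{H95}, and followed the curves of discontinuity in the plane \cite{H02}. Striated regularity was propagated locally in time by Danchin, Fanelli and Paicu \cite{DFP}, and globally by Liao and Zodji \cite{LZ}. Fanelli and Mart\'inez-Martini \cite{FM} recently obtained a local result for heat-conducting fluids.

Two compressible fluids with a sharp interface were first studied by Tani \cite{T}, for short times and smooth data. Global results with distinct constant viscosities are known for nearly flat interfaces and data of high Sobolev regularity \cite{JTW}. Density-dependent viscosities and $\cC^{1+\alpha}$ interfaces are treated by Zodji, locally in time in \cite{Z2}, globally for one fluid in the plane in \cite{Z3}, and globally for \eqref{sys} in \cite{Z1}. The last paper is the closest to this one, and all three assume that the shear viscosity, or its jump, varies little.

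A similar restriction appears for planar incompressible fluids in \cite{GG}. Liao and Zimmermann \cite{LZi} trade it for smallness of the data by a two-dimensional argument; the extension to three dimensions or to compressible fluids is raised as a difficulty in \cite[Section 1.2]{Z1}. For incompressible density patches in three dimensions, Danchin and Mucha \cite{DM} reach the range $\alpha<1/2$ with $H^1$ velocities.

Several of our tools are borrowed. The Lagrangian approach to existence and uniqueness follows \cite{T,H06,D14}. The Schauder estimates adapt the method developed for laminates and composite materials in \cite{LN,Do,CDX}; we give proofs because we need a complex parameter and a discontinuous coefficient in front of $\dpt$. The cross term in the energy estimate is of the type used by Matsumura and Nishida \cite{MN}. The relaxed auxiliary system is modelled on the nudging scheme of data assimilation \cite{AOT}.

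\smallskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec2} collects the a priori estimates, which are proved in Section \ref{sec3}. Section \ref{sec4} contains the proofs of Theorems \ref{th1} and \ref{th2}. The local theory, which uses only Lemma \ref{par}, is in Appendix \ref{app}.

\section{Statement of a priori estimates}\label{sec2}
Unless otherwise stated, $C$ depends only on $\alpha$, $M$, $D_0$, $\widetilde P$ and the laws. It never depends on the length of the time interval. We write $(\nabla u)_{ij}=\partial_ju_i$ and take the divergence of a matrix row by row.

Let $K\subset(0,\infty)$ be a compact interval containing $[1/(4M),8M]$, $\widetilde\rho(0)$ and $\widetilde\rho(1)$, and let $\kappa$ be the minimum of $\mu$ on $K\times\{0,1\}$. For a matrix $E$ put
\[
\bS(\rho,c)E=\mu E+(\mu-\kappa)E^{\top}+(\lambda+\kappa)(\tr E)I .
\]
Since $\dvg(\nabla u)^\top=\nabla\dvg u$, the viscous force in \eqref{sys} equals $\dvg(\bS\nabla u)$, whatever the constant $\kappa$. The map $\bS$ is symmetric. Its eigenvalues are $2\mu-\kappa$, $\kappa$ and $2\mu+3\lambda+2\kappa$, so it is uniformly positive for $\rho\in K$.

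The velocity of an admissible solution lies in $L^1(0,T;W^{1,\infty})$, so its flow is bi-Lipschitz. Set $v=u\circ X$, $F=\nabla X$, $J=\det F$ and $\cof F=JF^{-\top}$. The first two equations of \eqref{sys} say that $c\circ X=c_0$ and $\rho\circ X=\rho_0/J$. Changing variables in the weak form of the third gives
\begin{equation}\label{lag}
\rho_0\dpt v=\dvg\big(\cA(F)\nabla v-\cQ(F)\big),\qquad \dpt F=\nabla v,
\end{equation}
with $v(0)=u_0$, $F(0)=I$, and
\[
\cA(F)E=\big(\bS(\rho_0/J,c_0)(EF^{-1})\big)\cof F,\qquad \cQ(F)=\big(P(\rho_0/J,c_0)-\widetilde P\big)\cof F .
\]
Conversely, a solution of \eqref{lag} with $v\in L^\infty L^2$, $\nabla v\in L^2L^2\cap L^1L^\infty$ and $|F-I|\leqslant1/2$ defines an admissible solution, since $X=y+\int_0^tv$ is then bi-Lipschitz. When $|F-I|\leqslant1/2$ we have $\rho_0/J\in K$, and $\cA(F)$ is symmetric and uniformly positive. The equilibrium coefficients are
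\[
\overline\bA=\bS(\widetilde\rho(c_0),c_0),\qquad \overline k=k(\widetilde\rho(c_0),c_0),\qquad\text{where }k(\rho,c)=\rho\,\partial_\rho P(\rho,c).
\]
Both are constant on each side of $\Sigma$.

\subsection{Piecewise H\"older bounds}
For a function on $(-\infty,T)\times\R^3$, let $\tn{g}_{\alpha,T}$ be defined like $\|g\|_\alpha$, with the parabolic distance $|y-y'|+|t-t'|^{1/2}$. Let
\[
\|g\|_{\flat,T}=\sup_{t\leqslant T}\|g\|_{L^2((t-1,t)\times\R^3)} .
\]
Averaging over the part of a cylinder $Q_r=(t-r^2,t)\times B_r(y)$ that lies on one side of $\Sigma$ gives
\begin{equation}\label{interp}
\|g\|_\infty\leqslant C\big(r^\alpha\tn g_{\alpha,T}+r^{-5/2}\|g\|_{\flat,T}\big),\qquad 0<r\leqslant1 .
\end{equation}
We also use the Morrey norm $\|f\|_{\cM^\alpha}=\sup r^{1-\alpha}(\fint_{B_r}|f|^2)^{1/2}$, the supremum being over balls of radius $r\leqslant1$. For functions of $(t,y)$ the balls are replaced by the cylinders $Q_r$. Note that $L^\infty\subset\cM^\alpha$, and that $L^6(\R^3)\subset\cM^\alpha$ if $\alpha\leqslant1/2$.

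In the first two lemmas $\bA=\bA(y)$ is a real symmetric linear map on matrices, with
\begin{equation}\label{ell}
\|\bA\|_\alpha\leqslant\Lambda,\qquad \bA E:E\geqslant\Lambda^{-1}|E|^2 .
\end{equation}

\begin{lemma}\label{stat}
Let $\zeta$ be complex, constant on each side of $\Sigma$, with $\re\zeta\geqslant0$. Let $B$ be a ball of radius $1$, and let $(w,\pi)\in H^1(B)\times L^2(B)$ solve
\[
-\dvg(\bA\nabla w-\pi I)=\dvg G+f,\qquad \zeta\pi+\dvg w=g .
\]
Then $Z=(\nabla w,\pi)$ satisfies
\[
\|Z\|_{\cC^\alpha_\pw(B/2)}\leqslant C\big(\|Z\|_{L^2(B)}+\|(G,g)\|_{\cC^\alpha_\pw(B)}+\|f\|_{\cM^\alpha(B)}\big),
\]
with $C=C(\alpha,\Lambda,\zeta,\Sigma)$. The same holds for $Z=\nabla w$ when $-\dvg(\bA\nabla w)=\dvg G+f$. If $\Sigma$ is replaced by a plane, $C$ does not depend on the plane.
\end{lemma}

\begin{lemma}\label{par}
Let $m=m(y)$ be measurable with $\Lambda^{-1}\leqslant m\leqslant\Lambda$, and let $H\in\cC^\alpha(\R^3)$ be independent of time. If $w$ is locally $L^2$ in time with values in $H^1$, and
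\[
m\,\dpt w-\dvg(\bA\nabla w)=\dvg\big(G+\mathbf 1_{t>0}H\big)+f\quad\text{on }(-\infty,T)\times\R^3,
\]
then, with $C=C(\alpha,\Lambda,\Sigma)$,
\[
\tn{\nabla w}_{\alpha,T}\leqslant C\big(\|\nabla w\|_{\flat,T}+\tn G_{\alpha,T}+\|H\|_{\cC^\alpha}+\|f\|_{\cM^\alpha}\big).
\]
\end{lemma}

The third lemma expresses the damping of the pressure in H\"older norm.

\begin{lemma}\label{damp}
Let $(w,\pi)$ vanish for $t\leqslant0$ and solve, on $(-\infty,T)\times\R^3$,
\begin{equation}\label{linsys}
\rho_0\dpt w-\dvg(\overline\bA\nabla w-\pi I)=\dvg G+f,\qquad \dpt\pi+\overline k\dvg w=g .
\end{equation}
Suppose that $Z=(\nabla w,\pi)$ has $\tn Z_{\alpha,T}<\infty$. Then $\tn Z_{\alpha,T}\leqslant C\cN$, where
\[
\cN=\tn G_{\alpha,T}+\sup_t\|g(t)\|_\alpha+\|f\|_\infty+\sup_t\|w(t)\|_2+\|(Z,G,g,f)\|_{\flat,T}.
\]
\end{lemma}

\subsection{Time-weighted energy estimates}
Let $q=P(\rho,c)-\widetilde P$ and $U=(q,u)$, and let $e(\rho,c)=\int_{\widetilde\rho(c)}^\rho s^{-2}(P(s,c)-\widetilde P)\,ds$. Then $\dpt\big(\rho_0e(\rho_0/J,c_0)\big)=-\cQ(F):\nabla v$, so testing \eqref{lag} with $v$ gives
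\[
\frac d{dt}\int\rho_0\Big(\frac{|v|^2}2+e(\rho_0/J,c_0)\Big)+\int\cA(F)\nabla v:\nabla v=0 .
\]
For $\rho\in K$, the quantities $e$, $q^2$ and $|\rho-\widetilde\rho(c)|^2$ are comparable. Hence, under \eqref{small} and as long as $|F-I|\leqslant1/2$,
\begin{equation}\label{energy}
\|U\|_{L^\infty L^2}+\|\nabla v\|_{L^2L^2}\leqslant C\eps .
\end{equation}

Fix an even function $\chi\in\cC_c^\infty(B_2)$ with $0\leqslant\chi\leqslant1$ and $\chi=1$ on $B_1$, and let $\Gamma$ be the Fourier multiplier with symbol $\chi$. Let $\rho_+,k_+,\bS_+$ be the values of $\rho,k,\bS$ at $(\widetilde\rho(1),1)$. Given $\theta\in(0,1]$ and a time $t_*$, define $U^\ell=(q^\ell,u^\ell)$ for $t\geqslant t_*$ by
\begin{equation}\label{obs}
\begin{cases}
k_+^{-1}\dpt q^\ell+\dvg u^\ell=\theta\,\Gamma^2(q-q^\ell),\\
\rho_+\dpt u^\ell-\dvg(\bS_+\nabla u^\ell)+\nabla q^\ell=\theta\,\Gamma^2(u-u^\ell),\\
U^\ell(t_*)=0 .
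\end{cases}
\end{equation}
This is a linear ordinary differential equation in the space of $L^2$ functions with spectrum in $\overline B_2$. We set
\[
U^h=(q^h,u^h)=U-U^\ell,\qquad \sy(t)=\|\nabla U^\ell(t)\|_\infty+\|\dpt U^\ell(t)\|_\infty .
\]

\begin{lemma}\label{decay}
There are $\theta,\eta_0,C>0$ with the following property. If an admissible solution satisfies
\[
|F-I|\leqslant1/2,\qquad \|U\|_2+\|u\|_\infty+\|\nabla u\|_\infty\leqslant\eta_0\qquad\text{on }[t_*,T],
\]
then for $t\in[t_*,T]$
\[
\|U^h(t)\|_2+\sy(t)+\Big(\int_{\max(t_*,t-1)}^t\|\nabla u^h\|_2^2\Big)^{1/2}\leqslant C\|U(t_*)\|_2\,(1+t-t_*)^{-5/4}.
\]
\end{lemma}

\section{Proofs of the a priori estimates}\label{sec3}

\subsection{Proof of Lemma \ref{stat}}
The system without $\pi$ is a special case of the one with $\pi$. Indeed, with $\delta=1/(6\Lambda)$, replace $\bA E$ by $\bA E-\delta(\tr E)I$ and take $\pi=-\delta\dvg w$, $\zeta=1/\delta$, $g=0$.

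By a covering argument we may work in a small ball in which $\Sigma$ is a graph. If the ball misses $\Sigma$, the proof is the same with only one side. A rotation and a shear, both volume preserving, send $\Sigma$ to $\{y_3=0\}$ and transform the system into
\begin{equation}\label{flat}
-\dvg(\bA\nabla w-\pi\sB)=\dvg G+f,\qquad\zeta\pi+\sB:\nabla w=g .
\end{equation}
The new $\bA$ satisfies \eqref{ell} with another $\Lambda$, and the new data have comparable norms. The matrix $\sB$ is real, uniformly invertible, and $\alpha$-H\"older across the plane.

Fix a centre $y_0$ and put $\sB^0=\sB(y_0)$. On each side of the plane, let $\bA^0,G^0,g^0$ be the values of $\bA,G,g$ at the point of that side nearest to $y_0$. On $B_r(y_0)$ these differ from the original functions by at most $Cr^\alpha$ times their H\"older norms. The \emph{frozen system} is \eqref{flat} with $\bA^0,\sB^0$ in place of $\bA,\sB$.

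\smallskip
\noindent\textbf{Step 1: the frozen system on $\R^3$.}
It has a unique solution in $\dot H^1\times L^2$, and
\begin{equation}\label{L2}
\|(\nabla w,\pi)\|_2\leqslant C\big(\|G\|_2+\|g\|_2+\|f\|_{L^{6/5}}\big).
\end{equation}
To see this, let $w_\pi\in\dot H^1$ solve $\dvg(\bA^0\nabla w_\pi)=\dvg(\pi\sB^0)$, and put $S\pi=\sB^0:\nabla w_\pi$. Since $\sB^0:\nabla\varphi=\dvg((\sB^0)^\top\varphi)$, there is $\varphi$ with $\sB^0:\nabla\varphi=\pi$ and $\|\nabla\varphi\|_2\leqslant C\|\pi\|_2$. Testing with $\overline\varphi$ gives $\|\pi\|_2\leqslant C\|\nabla w_\pi\|_2$. Therefore
\[
\int S\pi\,\overline\pi=\int\bA^0\nabla w_\pi:\nabla\overline{w_\pi}\geqslant C^{-1}\|\pi\|_2^2 .
\]
So $\zeta+S$ is coercive on $L^2$. Eliminating $w$ and applying the Lax--Milgram lemma yields \eqref{L2}.

\smallskip
\noindent\textbf{Step 2: homogeneous solutions.}
Write $\nabla'=(\partial_1,\partial_2)$ and $V=\big(\nabla'w,(\bA^0\nabla w-\pi\sB^0)e_3\big)$. On each side, the linear map
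\begin{equation}\label{iso}
Z=(\nabla w,\pi)\longmapsto(V,\ \zeta\pi+\sB^0:\nabla w)
\end{equation}
is an isomorphism of $\mathbb C^{10}$, with uniform bounds. Indeed, the matrix defined by $\bA^{33}a=\bA^0(a\otimes e_3)e_3$ is positive. An element of the kernel has $\nabla w=a\otimes e_3$, $\bA^{33}a=\pi\sB^0e_3$ and $\pi\big(\zeta+\sB^0e_3\cdot(\bA^{33})^{-1}\sB^0e_3\big)=0$, so it vanishes.

Let $(w,\pi)$ solve the frozen system with zero data in $B_1(y_0)$. We claim that
\begin{equation}\label{lip}
\|V\|_{W^{1,\infty}(B_{1/2})}\leqslant C\|Z\|_{L^2(B_1)} .
\end{equation}
Subtract the mean of $w$ and let $\phi$ be a cutoff function. Then $(\phi w,\phi\pi)$ solves the frozen system on $\R^3$, with $G,g$ bounded in $H^1$ on each side and $f$ bounded in $L^2$ by $C\|Z\|_{L^2(B_1)}$. A tangential difference quotient of $f$ is the divergence of a field of $L^2$ norm at most $\|f\|_2$. Thus \eqref{L2} bounds the tangential difference quotients of $Z$ on a smaller ball. By induction,
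\[
\|\nabla'^jZ\|_{L^2(B_{3/4})}\leqslant C_j\|Z\|_{L^2(B_1)}\qquad\text{for all }j .
\]
The identity $\partial_3\nabla'w=\nabla'\partial_3w$ and the first equation express $\partial_3V$ linearly in terms of $\nabla'Z$. So every $\nabla'^jV$ is bounded in $H^1(B_{3/4})$, hence in $L^\infty(B_{1/2})$, because $H^1(\R;H^2(\R^2))\subset L^\infty$. By \eqref{iso}, $\nabla'Z$ is bounded too, and so is $\partial_3V$. This proves \eqref{lip}.

\smallskip
\noindent\textbf{Step 3: iteration.}
Call \emph{laminate} a field $\sz=(E,\varpi)$, constant on each side, such that $\zeta\varpi+\sB^0:E=g^0$ and such that
\[
\big(Ee_1,\ Ee_2,\ (\bA^0E-\varpi\sB^0+G^0)e_3\big)
\]
takes the same value on both sides. By \eqref{iso} this value can be prescribed freely. A laminate is the field $Z$ of a solution of the frozen system with data $G^0,g^0$ and $f=0$, whose component $w$ is continuous and piecewise affine. \emph{Homogeneous laminates} are defined in the same way with $G^0=g^0=0$.

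Let $\cN$ be the sum of the norms of $G,g,f$ in the statement, and put
\[
a(r,\sz)=\Big(\fint_{B_r(y_0)}|Z-\sz|^2\Big)^{1/2}.
\]
For a laminate $\sz$, the difference $Z-\sz$ corresponds to a solution of the frozen system in $B_r(y_0)$, with data
\[
(\bA-\bA^0)\nabla w-\pi(\sB-\sB^0)+G-G^0,\qquad g-g^0-(\sB-\sB^0):\nabla w,\qquad f .
\]
Extend these data by zero and let $Z_1$ be the solution given by Step 1. Then
\[
r^{-3/2}\|Z_1\|_2\leqslant Cr^\alpha\big(a(r,\sz)+|\sz|+\cN\big).
\]
The field $Z_2=Z-\sz-Z_1$ comes from a homogeneous solution in $B_r(y_0)$. Let $\sz_2$ be the homogeneous laminate with the same $V$ as $Z_2$ at $y_0$, and put $\sz'=\sz+\sz_2$. After rescaling, \eqref{lip} gives, for $\tau\leqslant1/2$,
\begin{equation}\label{step}
\begin{aligned}
a(\tau r,\sz')&\leqslant C\tau^\gamma a(r,\sz)+C\tau^{-n/2}r^\alpha\big(a(r,\sz)+|\sz|+\cN\big),\\
|\sz'-\sz|&\leqslant Ca(r,\sz)+Cr^\alpha(|\sz|+\cN),
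\end{aligned}
\end{equation}
with $\gamma=1$ and $n=3$. In what follows we use only $\gamma>\alpha$.

Fix $\tau$ with $C\tau^\gamma\leqslant\tau^\alpha/4$. Start from a laminate with $|\sz_0|\leqslant C\cN$, and apply \eqref{step} at the radii $r_j=\tau^jr_0$ to define $\sz_{j+1}=\sz_j'$. If $r_0$ is small, the numbers $b_j=r_j^{-\alpha}a(r_j,\sz_j)$ satisfy
\[
b_{j+1}\leqslant\tfrac12b_j+C'(|\sz_j|+\cN),\qquad |\sz_{j+1}|\leqslant|\sz_j|+Cr_j^\alpha(b_j+|\sz_j|+\cN).
\]
So $m_j=\max\{b_j,2C'(|\sz_j|+\cN)\}$ obeys $m_{j+1}\leqslant(1+C''r_j^\alpha)m_j$, and
\[
\sup_jm_j\leqslant C\big(\|Z\|_{L^2(B_{r_0}(y_0))}+\cN\big).
\]
Thus, at every centre and every small radius $r$, the field $Z$ is within $O(r^\alpha)$ in quadratic mean of a bounded field which is constant on each side. Campanato's characterization of H\"older spaces, applied on each side, gives the lemma.\qed

\subsection{Proof of Lemma \ref{par}}
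We flatten $\Sigma$ as above; the transformed $H$ is still H\"older across the plane. Fix a centre $(t_0,y_0)$ and freeze $\bA$ and $G(t_0,\cdot)$ as before. We do not freeze $m$. Now $Z=\nabla w$ and $V=(\nabla'w,(\bA^0\nabla w)e_3)$. Laminates are defined without $\varpi$ and $g^0$; they are gradients of stationary solutions. We prove \eqref{step} on the cylinders $Q_r(t_0,y_0)$, with $n=5$ and any $\gamma\in(\alpha,1)$.

Step 1 is replaced by the energy estimate. The solution of $m\dpt w_1-\dvg(\bA^0\nabla w_1)=\dvg G_1+f_1$ on $(t_0-r^2,t_0)\times\R^3$ with zero initial value satisfies
\[
\|\nabla w_1\|_{L^2L^2}\leqslant C\big(\|G_1\|_{L^2L^2}+r\|f_1\|_{L^2L^2}\big).
\]
Since $\mathbf 1_{t>0}H(y_0)$ is divergence free, we may apply this with
\[
G_1=\mathbf 1_{Q_r}\Big((\bA-\bA^0)\nabla w+G-G^0+\mathbf 1_{t>0}\big(H-H(y_0)\big)\Big),\qquad f_1=\mathbf 1_{Q_r}f .
\]
This gives $r^{-5/2}\|\nabla w_1\|_{L^2L^2}\leqslant Cr^\alpha(a(r,\sz)+|\sz|+\cN)$, where $\cN$ is now the sum of the norms of $G$, $H$ and $f$.

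To replace Step 2, let $m\dpt w=\dvg(\bA^0\nabla w)$ in $Q_1$, with $\|\nabla w\|_{L^2(Q_1)}\leqslant1$. The coefficients do not depend on time, so we may mollify and differentiate in $t$. Let $\phi$ be a cutoff vanishing near the parabolic boundary. Testing with $\phi^2\dpt w$ and using the symmetry of $\bA^0$ bounds $\dpt w$ in $L^2$ on a smaller cylinder. Caccioppoli's inequality for $\dpt w$ then bounds $\nabla\dpt w$. By repetition, $\nabla w$ is bounded in $L^\infty_tL^2$, and $\dpt w$, $\dpt^2w$ are bounded in $L^\infty_tH^1\subset L^\infty_tL^6$, on $Q_{3/4}$.

We now use Lemma \ref{stat} twice at fixed time, on smaller balls. Applied to $\dpt w$, with exponent $1/2$ and source $-m\dpt^2w\in L^6$, it bounds $\nabla\dpt w$, and hence $\dpt w$, in $L^\infty$. Applied to $w$, with exponent $\gamma$ and source $-m\dpt w\in L^\infty$, it bounds $\nabla w(t)$ in $\cC^\gamma_\pw$. Finally, $V$ has no jump across the plane, because $w$ is continuous and $\dvg(\bA^0\nabla w)$ is a bounded function. Hence
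\[
|V(t_0,y_0)|\leqslant C,\qquad |V-V(t_0,y_0)|\leqslant C\tau^\gamma\ \text{ on }Q_\tau,\quad\tau\leqslant1/2 .
\]
These two facts give \eqref{step} exactly as before. The iteration of Step 3 and the parabolic form of Campanato's theorem bound the H\"older norm of $\nabla w$ near $(t_0,y_0)$, for $t\leqslant t_0$, by $C(\|\nabla w\|_{\flat,T}+\cN)$. We conclude by taking the supremum over all centres.\qed

\subsection{Proof of Lemma \ref{damp}}
Let $\bX=L^2\cap\cC^\alpha_\pw$, with complex values. Denote by $\cR(G,f)\in H^1$ the solution $w$ of
\[
w-\dvg(\overline\bA\nabla w)=\dvg G+f .
\]
We have $w\in L^6$, so Lemma \ref{stat} with exponent $\min(\alpha,1/2)$ shows that $\nabla w$, and hence $w$, is bounded. A second application, with exponent $\alpha$, gives
\begin{equation}\label{Rb}
\|\nabla\cR(G,f)\|_\bX\leqslant C\big(\|G\|_\bX+\|f\|_{L^2\cap L^\infty}\big).
\end{equation}
The operator
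\[
\cT\pi=\overline k\big(\dvg\cR(-\pi I,0)+\Gamma^2\pi\big)
\]
is therefore bounded on both $L^2$ and $\bX$.

\smallskip
\noindent\textbf{Step 1: the semigroup $e^{-t\cT}$ decays on $\bX$.}
With $w=\cR(-\pi I,0)$ we have
\[
\int\overline k^{-1}\,\cT\pi\;\overline\pi=\|w\|_2^2+\int\overline\bA\nabla w:\nabla\overline w+\|\Gamma\pi\|_2^2\geqslant C^{-1}\|\nabla\pi\|_{H^{-1}}^2+\|\Gamma\pi\|_2^2\geqslant C^{-1}\|\pi\|_2^2 .
\]
Thus $z+\cT$ is invertible on $L^2$ whenever $\re z\geqslant0$. Suppose that $(z+\cT)\pi=g$ with $\pi\in L^2$ and $g\in\bX$. Then
\[
-\dvg(\overline\bA\nabla w-\pi I)=-w,\qquad (z/\overline k)\pi+\dvg w=g/\overline k-\Gamma^2\pi\in\cC^\alpha_\pw .
\]
Two applications of Lemma \ref{stat}, as for \eqref{Rb}, give $\pi\in\bX$. So $z+\cT$ is bijective on $\bX$ for every $z$ with $\re z\geqslant 0$. The spectrum of $\cT$ on $\bX$ is then a compact subset of $\{\re z>0\}$, and there is $c_1>0$ such that
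\begin{equation}\label{semi}
\|e^{-t\cT}\|_{\bX\to\bX}\leqslant Ce^{-c_1t},\qquad t\geqslant0 .
\end{equation}

\smallskip
\noindent\textbf{Step 2: the estimate.}
The first equation of \eqref{linsys} reads $w=\cR(G-\pi I,\ f+w-\rho_0\dpt w)$. Put $b=\overline k\dvg\cR(0,\rho_0w)$. Inserting this formula in the second equation, we find
\[
\dpt(\pi-b)+\cT(\pi-b)=g+\overline k\,\Gamma^2\pi-\overline k\dvg\cR(G,f+w)-\cT b .
\]
We write Duhamel's formula in $L^2$ and estimate it in $\bX$, whose norm is lower semicontinuous on $L^2$. By \eqref{Rb} and \eqref{semi},
\[
\sup_t\|\pi(t)\|_\alpha\leqslant C(\cN+\|w\|_\infty)\leqslant C(\cN+\|\nabla w\|_\infty).
\]
Here we used $\|w(t)\|_\infty\leqslant C(\|w(t)\|_2+\|\nabla w(t)\|_\infty)$. The second equation of \eqref{linsys} bounds $\|\dpt\pi\|_\infty$ by the same quantity, so $\tn\pi_{\alpha,T}\leqslant C(\cN+\|\nabla w\|_\infty)$. Lemma \ref{par}, with source $\dvg(G-\pi I)+f$, now gives
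\[
\tn Z_{\alpha,T}\leqslant C(\cN+\|\nabla w\|_\infty).
\]
The last term is absorbed by means of \eqref{interp}.\qed

\subsection{Proof of Lemma \ref{decay}}
We shift time so that $t_*=0$. The constants in Steps 1--3 do not depend on $\theta$ or $\eta_0\leqslant 1$. Let $D_t=\dpt+u\cdot\nabla$. The pressure satisfies $k^{-1}D_tq+\dvg u=0$. Subtracting \eqref{obs} from this equation and from the momentum equation, we get
\begin{equation}\label{high}
\begin{cases}
k^{-1}D_tq^h+\dvg u^h+\theta\Gamma^2q^h=g_*,\\
\rho D_tu^h-\dvg(\bS\nabla u^h)+\nabla q^h+\theta\Gamma^2u^h=\dvg G_*+f_*,
\end{cases}
\end{equation}
where
\begin{gather*}
g_*=-(k^{-1}-k_+^{-1})\dpt q^\ell-k^{-1}u\cdot\nabla q^\ell,\qquad G_*=(\bS-\bS_+)\nabla u^\ell,\\
f_*=-(\rho-\rho_+)\dpt u^\ell-\rho u\cdot\nabla u^\ell .
\end{gather*}
Since $|\rho-\widetilde\rho(c)|\leqslant C|q|$ and $|D(t)|\leqslant C$,
\begin{equation}\label{src}
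|g_*|+|G_*|+|f_*|\leqslant C\sy\,\big(\mathbf 1_{D(t)}+|U|\big),\qquad \|(g_*,G_*,f_*)\|_2\leqslant C\sy .
\end{equation}
Put $\cD=\|\nabla u^h\|_2^2+\|\nabla q^h\|_{H^{-1}}^2$. The norms $\|u^h\|_{L^6}$, $\|\Gamma q^h\|_{L^6}$ and $\|(1-\Gamma)q^h\|_2$ are at most $C\cD^{1/2}$. Hence
\begin{equation}\label{diss}
\|U^h\|_{L^2(D(t))}^2\leqslant C\cD,\qquad \|U^h\|_2^2\leqslant C\big(\cD+\|\Gamma U^h\|_2^2\big).
\end{equation}

\smallskip
\noindent\textbf{Step 1: energy of $U^h$.}
Let $\cE_0=\frac12\int(\rho|u^h|^2+k^{-1}|q^h|^2)$, and test \eqref{high} with $U^h$. This is legitimate in Lagrangian variables, where $u^h\circ X\in L^2H^1$, $\rho_0\dpt(u^h\circ X)\in L^2H^{-1}$ and $\dpt(q^h\circ X)\in L^2L^2$. Using $|D_tk^{-1}|\leqslant C|\nabla u|$, \eqref{src} and \eqref{diss}, we obtain
\begin{equation}\label{E0}
\cE_0'+C^{-1}\|\nabla u^h\|_2^2+\theta\|\Gamma U^h\|_2^2\leqslant C\eta_0\|U^h\|_2^2+C\sy\big(\cD^{1/2}+\eta_0\|U^h\|_2\big).
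\end{equation}

\smallskip
\noindent\textbf{Step 2: dissipation of the pressure.}
Let $\varphi=\nabla(1-\Delta)^{-1}q^h$, so that $\|\varphi\|_{H^1}=\|\nabla q^h\|_{H^{-1}}$, and put $\cK=\int\rho u^h\cdot\varphi$. Then $|\cK|\leqslant C\|U^h\|_2^2$. Since $\rho D_tu^h=\dpt(\rho u^h)+\dvg(\rho u^h\otimes u)$, the second equation of \eqref{high} gives
\[
\langle\dpt(\rho u^h),\varphi\rangle\leqslant-\|\nabla q^h\|_{H^{-1}}^2+C\|\nabla q^h\|_{H^{-1}}\big(\|\nabla u^h\|_2+(\eta_0+\theta)\|U^h\|_2+\sy\big).
\]
The first equation gives $\dpt q^h=-\dvg(uq^h)+q^h\dvg u+\mathsf r$, with $\|\mathsf r\|_2\leqslant C(\|\nabla u^h\|_2+\theta\|U^h\|_2+\sy)$. Therefore
\[
\int\rho u^h\cdot\dpt\varphi\leqslant C\eta_0\|U^h\|_2^2+\|\dvg(\rho u^h)\|_{H^{-2}}\|\mathsf r\|_2 .
\]
The function $\rho-\rho_+$ is bounded in $L^2\cap L^\infty$, so
\[
\|\dvg(\rho u^h)\|_{H^{-2}}\leqslant\rho_+\|\dvg u^h\|_2+\|\rho-\rho_+\|_{L^3}\|u^h\|_{L^6}\leqslant C\|\nabla u^h\|_2 .
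\]
Altogether,
\[
\cK'+\tfrac12\|\nabla q^h\|_{H^{-1}}^2\leqslant C\big(\|\nabla u^h\|_2^2+(\eta_0+\theta^2)\|U^h\|_2^2+\sy^2\big).
\]
Add a small fixed multiple of this inequality to \eqref{E0}. We obtain a functional $\cE$, comparable to $\|U^h\|_2^2$, such that
\[
\cE'+C^{-1}\cD+\theta\|\Gamma U^h\|_2^2\leqslant C(\eta_0+\theta^2)\|U^h\|_2^2+C\sy^2 .
\]
Take $\eta_0=\theta^2$. By \eqref{diss} there is $c_2>0$ such that, for all small $\theta$,
\begin{equation}\label{E}
\cE'+c_2\theta\,\cE+c_2\cD\leqslant C\sy^2 .
\end{equation}

\smallskip
\noindent\textbf{Step 3: decay of $U^\ell$.}
Consider \eqref{obs} with zero right-hand side, at a frequency $|\xi|\leqslant2$. For small $\delta>0$, the quadratic form
\[
L=k_+^{-1}|\widehat{q^\ell}|^2+\rho_+|\widehat{u^\ell}|^2+\delta\re\big(\widehat{u^\ell}\cdot\overline{i\xi\widehat{q^\ell}}\big)
\]
is comparable to $|\widehat{U^\ell}|^2$ and satisfies $L'\leqslant-C^{-1}|\xi|^2L$. The propagator is thus bounded by $Ce^{-t|\xi|^2/C}$. The norm of $|\xi|e^{-t|\xi|^2/C}$ in $L^2(B_2)$ is $O((1+t)^{-5/4})$. By Duhamel's formula and the Cauchy--Schwarz inequality,
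\[
\|\nabla U^\ell(t)\|_\infty\leqslant C\theta\int_0^t(1+t-s)^{-5/4}\|U^h(s)\|_2\,ds .
\]
By \eqref{obs} and Bernstein's inequality, we also have $\|\dpt U^\ell\|_\infty\leqslant C\|\nabla U^\ell\|_\infty+C\theta\|U^h\|_2$.

\smallskip
\noindent\textbf{Step 4: conclusion.}
Define the finite quantities
\[
A=\sup_{[0,T]}(1+\theta t)^{5/4}\|U^h(t)\|_2,\qquad Y=\sup_{[0,T]}(1+\theta t)^{5/4}\sy(t).
\]
Splitting the integrals at $t/2$ shows that, uniformly in $\theta\in(0,1]$,
\[
\int_0^t\frac{(1+t-s)^{-5/4}}{(1+\theta s)^{5/4}}\,ds\leqslant\frac C{(1+\theta t)^{5/4}},\qquad \int_0^t\frac{e^{-c_2\theta(t-s)}}{(1+\theta s)^{5/2}}\,ds\leqslant\frac{C\theta^{-1}}{(1+\theta t)^{5/2}} .
\]
Step 3 and \eqref{E} therefore give
\[
Y\leqslant C\theta A,\qquad A\leqslant C\|U(0)\|_2+C\theta^{-1/2}Y\leqslant C\|U(0)\|_2+C\theta^{1/2}A .
\]
We fix $\theta$ so small that the last term is absorbed. This proves the bounds on $U^h$ and $\sy$. The bound on $\nabla u^h$ follows by integrating \eqref{E} over $(\max(0,t-1),t)$.\qed

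\section{Proof of the main results}\label{sec4}

\subsection{Decay in H\"older norm}
Assume \eqref{data} and \eqref{small}, with $\eps\leqslant1$. Proposition \ref{local}, with $F_1=I$, gives a solution of \eqref{lag} on an interval $[0,T_0]$, with
\begin{equation}\label{init}
\tn{F-I}_{\alpha,T_0}+\tn{t\nabla v}_{\alpha,T_0}\leqslant R_0 .
\end{equation}
The functions in \eqref{init} are extended by zero to $t\leqslant0$, and $T_0$, $R_0$ do not depend on $\eps$. By \eqref{energy}, and \eqref{interp} with $r=\eps^{1/4}$,
\begin{equation}\label{initsmall}
|F-I|+|t\nabla v|\leqslant C\eps^{\alpha/4}\quad\text{on }[0,T_0],\qquad \|\rho_0-\widetilde\rho(c_0)\|_\infty\leqslant C\eps^{\alpha/4}.
\end{equation}
Put $t_*=T_0/2$. Given $R\geqslant1$ and $\eta\in(0,1/4]$, call a time $T\geqslant T_0$ \emph{good} if the solution extends to $[0,T]$, if $\nabla v$ has a finite piecewise parabolic H\"older norm on $[t_*,T]\times\R^3$, and if
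\begin{equation}\label{boot}
\|F(t)\|_\alpha\leqslant R,\qquad\|F(t)-I\|_\infty+\|\nabla v(t)\|_\infty\leqslant\eta\qquad\text{for }t\in[t_*,T].
\end{equation}
In this section $C$ is independent of $R$, whereas $C_R$ may depend on it.

\begin{proposition}\label{holder}
There are $\eta$ and $C_1$, independent of $R$, such that the following holds if $\eps$ is small enough in terms of $R$. If $T$ is good, then for $t\in[T_0,T]$
\[
\|\nabla v(t)\|_\alpha+\|(q^h\circ X)(t)\|_\alpha\leqslant C_1t^{-5/4},\qquad \|\nabla v(t)\|_\infty\leqslant C_1\eps^{\alpha/4}t^{-5/4}.
\]
\end{proposition}

\begin{proof}
By \eqref{energy} and \eqref{boot}, we have $\|U\|_2+\|u\|_\infty+\|\nabla u\|_\infty\leqslant C(\eps+\eta)$ on $[t_*,T]$. So Lemma \ref{decay} applies when $\eta$ and $\eps$ are small. In particular $\|U^\ell\|_2\leqslant C\eps$, and hence $\|U^\ell\|_{W^{1,\infty}}\leqslant C\eps$.

Let $w=u^h\circ X$, $\pi=q^h\circ X$ and $Z=(\nabla w,\pi)$. In Lagrangian variables, \eqref{high} becomes \eqref{linsys} with
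\[
G=\mathcal B_1Z+G_1,\qquad g=\mathcal B_2Z+g_1,\qquad f=J\,(f_*-\theta\Gamma^2u^h)\circ X,
\]
where
\begin{align*}
\mathcal B_1Z&=(\cA(F)-\overline\bA)\nabla w-\pi(\cof F-I),&G_1&=(G_*\circ X)\cof F,\\
\mathcal B_2Z&=\overline k\dvg w-(k\circ X)\tr(\nabla w\,F^{-1}),&g_1&=\big(k(g_*-\theta\Gamma^2q^h)\big)\circ X .
\end{align*}
By \eqref{boot}, the parabolic H\"older norm of $F$ on $[t_*,T]$ is at most $C_R$. The same is then true of $\mathcal B_1$, $\mathcal B_2$, $\bS\circ X$ and $k\circ X$. Moreover $|\mathcal B_i|\leqslant C\eta$ for small $\eps$, by \eqref{initsmall}.

Let $\psi$ be a fixed smooth nondecreasing function equal to $0$ for $t\leqslant t_*$ and to $1$ for $t\geqslant T_0$. With $\sigma\in(0,1]$ to be chosen, put $\omega(t)=\psi(t)(1+\sigma t)^{5/4}$. The pair $(\omega w,\omega\pi)$ vanishes for $t\leqslant t_*$ and solves \eqref{linsys} with data
\[
\omega G,\qquad\omega g+\omega'\pi,\qquad\omega f+\omega'\rho_0w .
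\]
The quantity $\cN_1=\tn{\omega Z}_{\alpha,T}$ is finite because $T$ is good. We estimate the terms which enter Lemma \ref{damp}.

\emph{Terms of $L^2$ type.} By Lemma \ref{decay} and \eqref{src}, $\sup_t\|\omega w\|_2$ and the $\flat$ norms of $\omega Z$ and of the three data are at most $C\eps$.

\emph{Terms containing $\mathcal B_i$.} By \eqref{interp}, for any $\delta>0$,
\[
\tn{\mathcal B_i\,\omega Z}_{\alpha,T}\leqslant C\eta\,\cN_1+C_R\|\omega Z\|_\infty\leqslant(C\eta+\delta)\cN_1+C_{R,\delta}\,\eps .
\]

\emph{Source terms.} By Bernstein's inequality, all spatial derivatives of $\nabla U^\ell$, $\dpt U^\ell$ and $\Gamma^2U^h$ are bounded by a constant times $\sy+\|U^h\|_2$. Since $v$ and $F$ are bounded, $\nabla u^\ell\circ X$ is Lipschitz in $(t,y)$, with derivatives at most $C\sy$. Lemma \ref{decay} then gives
\[
\tn{\omega G_1}_{\alpha,T}+\sup_t\|\omega g_1\|_\alpha+\|\omega f\|_\infty\leqslant C_R\,\eps .
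\]

\emph{Terms containing $\omega'$.} On $[t_*,T_0]$ we have $\|\pi\|_\alpha+\|w\|_\infty\leqslant C$, by \eqref{init} and the bound on $U^\ell$. For $t\geqslant T_0$ we have $\omega'\leqslant2\sigma\omega$, and $\|\omega w\|_\infty\leqslant C(\eps+\cN_1)$. Hence
\[
\sup_t\|\omega'\pi\|_\alpha+\|\omega'\rho_0w\|_\infty\leqslant C+C\sigma\cN_1 .
\]

Lemma \ref{damp} now yields
\[
\cN_1\leqslant C+C(\eta+\delta+\sigma)\cN_1+C_{R,\delta}\,\eps .
\]
We fix $\eta,\delta,\sigma$ small, independently of $R$, and then take $\eps$ small in terms of $R$. This gives $\cN_1\leqslant C$, and \eqref{interp} gives $\|\omega Z\|_\infty\leqslant C\eps^{\alpha/4}$. Finally $\nabla v=\nabla w+(\nabla u^\ell\circ X)F$. The last term is at most $C_R\,\eps\,t^{-5/4}$ in $\cC^\alpha_\pw$, and the proposition follows.
\end{proof}

\subsection{The bootstrap argument and the proof of Theorem \ref{th1}}
Take $\eta$ and $C_1$ from Proposition \ref{holder}, and set
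\[
R=\|I\|_\alpha+R_0+4C_1T_0^{-1/4}+1 .
\]
For small $\eps$, the time $T_0$ is good by \eqref{init} and \eqref{initsmall}. If $T$ is good, we integrate the bounds of Proposition \ref{holder} from $T_0$ and find
\begin{equation}\label{strict}
\|F(t)\|_\alpha\leqslant R-1,\qquad\|F(t)-I\|_\infty+\|\nabla v(t)\|_\infty\leqslant C\eps^{\alpha/4}\leqslant\eta/2\qquad\text{on }[t_*,T].
\end{equation}
Suppose that the supremum $T^*$ of the good times is finite. For $t_1\in[t_*,T^*)$, the pair $(F(t_1),v(t_1))$ satisfies the hypotheses of Proposition \ref{local} uniformly, because $\rho_0v(t_1)$ is bounded in $L^\infty\subset\cC^{\alpha-1}$. So the solution can be restarted at $t_1$ for a time $\tau$ independent of $t_1$. Choose $t_1>T^*-\tau$. By Lemma \ref{uniq}, the new solution agrees with the old one where both exist. Together they form a solution on $[0,t_1+\tau]$ whose gradient is piecewise H\"older on $[t_*,t_1+\tau]\times\R^3$.

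On this interval, $t\mapsto F(t)\in\cC^\alpha_\pw$ and $t\mapsto\nabla v(t)\in L^\infty$ are continuous. By \eqref{strict}, the bounds \eqref{boot} therefore hold beyond $T^*$, which is a contradiction. The solution is global.

Assertion (1) follows from \eqref{init} and \eqref{strict}. The estimates on $\nabla u\circ X=\nabla v\,F^{-1}$ in (2) follow from \eqref{init} and Proposition \ref{holder}. In particular, $|t\nabla v|\leqslant R_0t^{\alpha/2}$ on $[0,T_0]$, because $t\nabla v$ vanishes for $t\leqslant0$. Since $q^\ell$ is continuous, the jump of the pressure is that of $q^h$, which is $O(t^{-5/4})$. We also have $\|U^h\|_\infty\leqslant Ct^{-5/4}$ and
\[
\|U^\ell\|_\infty\leqslant C\|U^\ell\|_2^{2/5}\|\nabla U^\ell\|_\infty^{3/5}\leqslant Ct^{-3/4}.
\]
This completes (2). Assertion (3) follows from $\dpt F=\nabla v$, and (4) from the last statement of Proposition \ref{local}.

Finally, our solution satisfies $\sqrt t\,\nabla v\in L^2(0,T;L^\infty)$. Any other admissible solution also solves \eqref{lag}, and its deformation gradient stays in a compact subset of $\{\det>0\}$. We may decrease $\kappa$, which does not change the equation, so that $\cA$ is uniformly positive along it. Lemma \ref{uniq} then shows that the two solutions coincide.\qed

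\subsection{Proof of Theorem \ref{th2}}\

\noindent\textbf{Proof of (1).}
Let $m_r(t)=e^{r^2\Delta}(\rho_0v(t))$, for small $r$. The stress in \eqref{lag} is bounded by $Ct^{\alpha/2-1}$, so $\|\dpt m_r\|_\infty\leqslant Cr^{-1}t^{\alpha/2-1}$. For $r^2\leqslant t\leqslant4r^2$ this gives $\|m_r(t)-m_r(0)\|_\infty\leqslant Cr^{\alpha-1}$. For the same $t$,
\[
\|m_r(t)-(e^{r^2\Delta}\rho_0)\,v(t)\|_\infty\leqslant Cr\|\nabla v(t)\|_\infty\leqslant Cr^{\alpha-1}.
\]
Since $e^{r^2\Delta}\rho_0\geqslant\inf\rho_0$, it follows that $\|v(r^2)-v(4r^2)\|_\infty\leqslant Cr^{\alpha-1}$. Summing over dyadic scales up to a fixed one gives $\|v(r^2)\|_\infty\leqslant Cr^{\alpha-1}$. Hence $\|m_r(0)\|_\infty\leqslant Cr^{\alpha-1}$, and we conclude by \eqref{heat}.

\smallskip
\noindent\textbf{Proof of (2).}
Choose a smooth bounded domain with $D_0\cap B_2=\{y_3<0\}\cap B_2$. Let $\phi$ be supported in $B_1$, smooth away from the origin, and equal to $|y|^{1+\beta}$ near it. On each half-space, write $\overline\bA^{33}a=\overline\bA(a\otimes e_3)e_3$ and define
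\[
\psi_1=-(\overline\bA^{33})^{-1}\big(\overline\bA\nabla(\phi e_3)\big)e_3,\qquad \psi_2=-\tfrac12(\overline\bA^{33})^{-1}\dvg\big(\overline\bA\nabla(\phi e_3+y_3\psi_1)\big),
\]
\[
\Psi=\phi e_3+y_3\psi_1+y_3^2\psi_2 .
\]
Then $|\nabla^j\Psi|\leqslant C|y|^{1+\beta-j}$ on each side, for $j\leqslant3$. On $\{y_3=0\}\setminus\{0\}$, and from both sides,
\[
\Psi=\phi e_3,\qquad(\overline\bA\nabla\Psi)e_3=0,\qquad\dvg(\overline\bA\nabla\Psi)=0 .
\]
Consequently $\Psi$ is Lipschitz, and the distribution $\dvg(\overline\bA\nabla\Psi)$ is a function. Put $\rho_0=\widetilde\rho(c_0)$ and $a=-\rho_0^{-1}\dvg(\overline\bA\nabla\Psi)$. This field is continuous away from the origin, with $|a|\leqslant C|y|^{\beta-1}$ and $|\nabla a|\leqslant C|y|^{\beta-2}$. So $a\in H^1$ when $\beta>1/2$, and in all cases $a\in L^2$ and $\rho_0a\in\cC^{\beta-1}$.

For small $s>0$, Theorem \ref{th1} with exponent $\beta$ gives a global solution with $u_0=sa$. Write $X=y+\Xi^0+\Xi^1$, where
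\[
\rho_0\dpt\Xi^0-\dvg(\overline\bA\nabla\Xi^0)=s\rho_0a,\qquad\Xi^0(0)=0 .
\]
In the notation of Appendix \ref{app}, $\dpt\Xi^1$ solves \eqref{lin} with zero initial value and source $N(v)$. By \eqref{linen}, \eqref{linhol} and \eqref{Nest},
\[
\|\nabla\Xi^1(t)\|_\beta\leqslant Ct^{\beta/2}.
\]
The function $W=\Xi^0-s\Psi$ is bounded on $[0,T_0]\times\R^3$ and solves $\rho_0\dpt W=\dvg(\overline\bA\nabla W)$ for $t>0$. The interface is smooth and $\overline\bA$ is piecewise constant. Lemma \ref{par}, applied to $W$ times a cutoff in time, thus gives $\nabla W(t)\in\cC^\gamma_\pw$ for $t>0$ and any fixed $\gamma\in(\beta,1)$.

Let $L_t$ be the affine Taylor polynomial of $y'\mapsto X(t,y',0)$ at $y'=0$. For small $|y'|$ we have shown that
\[
\big|X(t,y',0)-L_t(y')-s|y'|^{1+\beta}e_3\big|\leqslant Ct^{\beta/2}|y'|^{1+\beta}+C_t|y'|^{1+\gamma}.
\]
The image of $L_t$ is the tangent plane to $\partial D(t)$ at $X(t,0)$. Since $|F-I|\leqslant Ct^{\beta/2}$, its unit normal $n$ satisfies $|n\cdot e_3|\geqslant1/2$ for small $t$. So for small $t>0$, and then small $|y'|$, the point $X(t,y',0)$ is at distance at least $\frac s4|y'|^{1+\beta}$ from that plane. On a $\cC^{1+\alpha}$ surface this distance would be $O(|y'|^{1+\alpha})$, which is impossible if $\alpha>\beta$.\qed

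\appendix
\section{Local-in-time well-posedness}\label{app}
We solve \eqref{lag} from a general initial value $(F_1,v_1)$, so that the solution can be restarted without changing coordinates. Write $\Xi=\int_0^tv$, so that $F=F_1+\nabla\Xi$, and extend $v$ by zero to $t<0$. For $T\leqslant1$, let $\mathbb Y_T$ be the Banach space of those $v\in\cC([0,T];L^2)$ for which
\[
\|v\|_{\mathbb Y_T}=\|v\|_{L^\infty L^2}+\|\nabla v\|_{L^2L^2}+\tn{\nabla\Xi}_{\alpha,T}+\tn{t\nabla v}_{\alpha,T}<\infty .
\]

\begin{proposition}\label{local}
Let $\rho_0\geqslant1/M$ and $\|\rho_0\|_\alpha\leqslant M$. Suppose that $|F_1-I|\leqslant1/4$ and
\[
\|F_1\|_\alpha+\|\cQ(F_1)\|_2+\|v_1\|_2+\|\rho_0v_1\|_{\cC^{\alpha-1}}\leqslant M_1 .
\]
There are $T_0\in(0,1]$ and $R_0$, depending only on $M_1$, $\alpha$, $M$, $D_0$, $\widetilde P$ and the laws, such that \eqref{lag} has a solution on $[0,T_0]$ with $(F,v)(0)=(F_1,v_1)$, $|F-I|\leqslant1/2$ and $\|v\|_{\mathbb Y_{T_0}}\leqslant R_0$. If $\rho_0v_1\in\cC^{\alpha'-1}$ for some $\alpha'\in(\alpha,1)$, then $\int_0^{T_0}\|\nabla v\|_\alpha\,dt<\infty$.
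\end{proposition}

\begin{proof}
In this proof the constants may depend on $M_1$.

\smallskip
\noindent\textbf{Step 1: the linear problem.}
Let $\bA_1=\cA(F_1)$, which satisfies \eqref{ell}, and consider
\begin{equation}\label{lin}
\rho_0\dpt v-\dvg(\bA_1\nabla v)=\dvg N,\qquad v(0)=v_1 .
\end{equation}
Extend $N$ by zero to $t<0$ and put
\[
[N]_T=\|N\|_{L^2L^2}+\tn{tN}_{\alpha,T}+\tn{\textstyle\int_0^tN}_{\alpha,T}.
\]
By Lions' theorem there is a unique energy solution, and
\begin{equation}\label{linen}
\|v\|_{L^\infty L^2}+\|\nabla v\|_{L^2L^2}\leqslant C\big(\|v_1\|_2+\|N\|_{L^2L^2}\big).
\end{equation}
Write $\rho_0v_1=\dvg H+h$. On $(-\infty,T)$ we have
\begin{align*}
\rho_0\dpt\Xi-\dvg(\bA_1\nabla\Xi)&=\mathbf 1_{t>0}(\dvg H+h)+\dvg\textstyle\int_0^tN,\\
\rho_0\dpt(tv)-\dvg(\bA_1\nabla(tv))&=\mathbf 1_{t>0}(\dvg H+h)+\dvg\big(\bA_1\nabla\Xi+\textstyle\int_0^tN+tN\big).
\end{align*}
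The second identity is obtained from \eqref{lin} by expressing $\rho_0v=\rho_0\dpt\Xi$ through the first. Since $\|\mathbf 1_{0<t<T}\,h\|_{\cM^\alpha}\leqslant T^{(1-\alpha)/2}\|h\|_\infty$, two applications of Lemma \ref{par} give
\begin{equation}\label{linhol}
\tn{\nabla\Xi}_{\alpha,T}+\tn{t\nabla v}_{\alpha,T}\leqslant C\Big(T\|\nabla v\|_{L^2L^2}+\|H\|_{\cC^\alpha}+T^{\frac{1-\alpha}2}\|h\|_\infty+[N]_T\Big).
\end{equation}
In particular $\|v\|_{\mathbb Y_T}\leqslant C_0(1+[N]_T)$. When $v_1=0$, we have $\|v\|_{\mathbb Y_T}\leqslant C_0[N]_T$.

\smallskip
\noindent\textbf{Step 2: the nonlinear term.}
System \eqref{lag} is \eqref{lin} with
\[
N(v)=\big(\cA(F)-\cA(F_1)\big)\nabla v-\cQ(F).
\]
Let $R_0=2C_0$, and let $v,v'$ lie in the ball of radius $R_0$ of $\mathbb Y_T$. A function which vanishes for $t\leqslant0$ satisfies $|g(t)|\leqslant t^{\alpha/2}\tn g_{\alpha,T}$. Hence $|F-I|,|F'-I|\leqslant1/2$ for small $T$. Moreover, two such functions satisfy, for $t\leqslant T$,
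\begin{equation}\label{prod}
t^{-\alpha}\|g_1g_2(t)\|_\infty+t^{-\alpha/2}\tn{g_1g_2}_{\alpha,t}\leqslant C\tn{g_1}_{\alpha,T}\tn{g_2}_{\alpha,T}.
\end{equation}
Put $d=\|v-v'\|_{\mathbb Y_T}$ and $\widetilde N=N(v)-N(v')$. Then
\[
t\widetilde N=\big(\cA(F)-\cA(F')\big)t\nabla v+\big(\cA(F')-\cA(F_1)\big)t\nabla(v-v')-t\big(\cQ(F)-\cQ(F')\big).
\]
The derivatives of $\cA$ and $\cQ$ with respect to $F$ are Lipschitz in $(\rho_0,F)$. By the mean value formula, each term above is therefore a coefficient bounded in $\tn\cdot_{\alpha,T}$ times two factors which vanish for $t\leqslant0$. One factor has norm at most $d$, and the other has bounded norm; in the last term the latter is $\max(t,0)$. By \eqref{prod},
\[
\tn{t\widetilde N}_{\alpha,T}\leqslant CT^{\alpha/2}d,\qquad\|\widetilde N(t)\|_\alpha\leqslant Ct^{\alpha/2-1}d,\qquad\|\widetilde N(t)\|_\infty\leqslant Ct^{\alpha-1}d .
\]
Integrating the last two bounds, and using $t^\alpha-s^\alpha\leqslant T^{\alpha/2}(t-s)^{\alpha/2}$ for $0\leqslant s\leqslant t\leqslant T$, we get $\tn{\int_0^t\widetilde N}_{\alpha,T}\leqslant CT^{\alpha/2}d$. Also
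\[
|\widetilde N|\leqslant CT^{\alpha/2}\big(d\,|\nabla v|+|\nabla(v-v')|\big)+C|\nabla(\Xi-\Xi')|,
\]
so $\|\widetilde N\|_{L^2L^2}\leqslant CT^{\alpha/2}d$. Finally $N(0)=-\cQ(F_1)$ for $t>0$, and $[N(0)]_T\leqslant CT^{\alpha/2}$. We have shown that
\begin{equation}\label{Nest}
[N(v)-N(v')]_T\leqslant CT^{\alpha/2}\|v-v'\|_{\mathbb Y_T},\qquad[N(v)]_T\leqslant CT^{\alpha/2}.
\end{equation}
For a small $T=T_0$, the map sending $v$ to the solution of \eqref{lin} with source $N(v)$ is thus a contraction of the ball. Its fixed point is the required solution.

\smallskip
\noindent\textbf{Step 3: more regular data.}
Let $\rho_0v_1=\dvg H'+h'$ with $H'\in\cC^{\alpha'}$ and $h'\in L^\infty$. For $T\leqslant T_0$, let $H'_T$ be a mollification of $H'$ at scale $\sqrt T$. Apply \eqref{linhol} on $(-\infty,T)$ with $H=H'-H'_T$ and $h=h'+\dvg H'_T$. These satisfy
\[
\|H\|_{\cC^\alpha}\leqslant CT^{(\alpha'-\alpha)/2},\qquad\|h\|_\infty\leqslant CT^{(\alpha'-1)/2}.
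\]
With \eqref{Nest}, we obtain $T\|\nabla v(T)\|_\alpha\leqslant C(T^{(\alpha'-\alpha)/2}+T^{\alpha/2})$. Hence $\|\nabla v\|_\alpha$ is integrable near $t=0$.
\end{proof}

\begin{lemma}\label{uniq}
Let $v,v'\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ solve \eqref{lag} with the same initial value. Suppose that $F$ and $F'$ take values in a compact subset of $\{\det>0\}$, that $\cA(F')$ is uniformly positive, and that $\sqrt t\,\nabla v\in L^2(0,T;L^\infty)$. Then $v=v'$.
\end{lemma}

\begin{proof}
The difference $z=v-v'$ satisfies $z(0)=0$ and
\[
\rho_0\dpt z-\dvg(\cA(F')\nabla z)=\dvg\big((\cA(F)-\cA(F'))\nabla v-\cQ(F)+\cQ(F')\big).
\]
Put $E(t)=\int_0^t\|\nabla z\|_2^2$. Then $\|(F-F')(t)\|_2^2\leqslant tE(t)$, and the energy estimate gives
\[
\|z(t)\|_2^2+E(t)\leqslant C\int_0^ts\big(1+\|\nabla v(s)\|_\infty^2\big)E(s)\,ds .
\]
By Gr\"onwall's lemma, $E=0$ and $z=0$.
\end{proof}

\end{document}
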